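\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\medskip\noindent{\it Proof}\quad}
\newcommand{\step}[2]{\par\medskip\noindent[Step #1] (#2)\ }

\begin{document}

\title{\bf A direct proof of local existence and non-explosion for stochastic fractional partial differential equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

We give a short proof of the theorem of R\"ockner, Zhu and Zhu on local uniqueness and existence of maximal strong solutions for stochastic fractional partial differential equations. Three applications of It\^o's formula show that the Galerkin approximations are Cauchy in probability, in the norm of the initial value, until they leave a ball. An observation on running maxima then yields the solution up to its own exit time. The whole construction takes place on the given probability space. Their non-explosion theorem for linear noise follows in a few lines, with a better bound for the probability of decay.

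\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H30, 35R60}

\noindent{\footnotesize{\bf Keywords}: stochastic fractional partial differential equation, maximal solution, Galerkin approximation, running maximum, non-explosion}

\section{Introduction}

Let $A$ be a positive self-adjoint operator with compact inverse on a Hilbert space $H$, and let $0<\alpha\le1$. We study the equation
$$d\theta+(f(\theta)+A^\alpha\theta)\,dt=G(\theta)\,dW,\qquad\theta(0)=\theta_0,\eqno(1.1)$$
where $W$ is a cylindrical Wiener process. The fractional Burgers and quasi-geostrophic equations are typical examples. The nonlinearity $f$ is coercive in the space $H^{s_0}=D(A^{s_0/2})$ of the initial value, but it is locally monotone only in the larger space $H$.

R\"ockner, Zhu and Zhu proved in [RZZ14, Theorem 3.2] that (1.1) has a unique maximal strong solution with continuous paths in $H^{s_0}$. They raise the regularity of the Galerkin approximations by a bootstrap, prove tightness in two path spaces, and obtain a martingale solution from the Skorokhod and martingale representation theorems. They then prove continuity at $t=0$ and apply a Yamada--Watanabe theorem to a stopped equation.

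For related equations there is a second method, due to Glatt-Holtz and Ziane [GZ09], which shows that the approximations are Cauchy up to their exit times. Their Lemma 5.1 gives a limit on some random interval, and maximality requires a further argument. Goodair, Crisan and Lang [GCL22] developed this into an abstract theory, with a second layer of approximation for less regular data and with Zorn's lemma for maximality. Goodair [G24a, Proposition 6.1] (see also [G24b]) reaches the exit time of the limit directly, provided the approximations are equicontinuous at all stopping times. Tang and Wang [TW22] construct solutions from a monotonicity estimate in a weak norm. These theories have different hypotheses from [RZZ14]. For example, [GCL22] requires Lipschitz bounds on the drift, and [TW22] obtains continuity in the strong norm from a two-sided energy bound.

In the first part of this paper we prove the theorem of [RZZ14] under its original hypotheses (see Theorem 3.2). The idea of comparing stopped Galerkin approximations is taken from [GZ09], and that of comparing them in the weaker norm from [GCL22, TW22]. Two difficulties have to be overcome.

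The first is to pass from convergence in $H$ to convergence in $H^{s_0}$. We show that the high modes are uniformly small. For a short time they are small because those of $\theta_0$ are, and afterwards because of one step of parabolic smoothing, obtained with the classical weight $t$. Small times are also treated separately in [RZZ14]; here the separation is the single inequality (3.10). All estimates are made at stopping times, as in Krylov's treatment of monotone equations (see [PR07, Section 3.1]), so the Burkholder--Davis--Gundy inequality is not needed.

The second difficulty is that each approximation has its own exit time. We observe that the truncated running maxima of the norms are nevertheless Cauchy on every deterministic interval. Their limit identifies the exit time of the solution before the solution has been constructed (Lemma 2.1). This replaces the lemmas of [GZ09] and [G24a]. It needs no equicontinuity, and no continuation argument has to follow it. We have not found this observation in the literature.

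In the second part we recover [RZZ14, Theorem 4.1]: for the noise $\beta\theta\,dW$, the solution is global and decays with high probability if $\theta_0$ is small or $|\beta|$ is large. As in [GV14, RZZ14], the proof is a comparison with a geometric Brownian motion. We apply it to the approximations already constructed, so a second approximation scheme is unnecessary.

Section 2 contains the notation and the lemma on running maxima. Existence and uniqueness are proved in Section 3, and non-explosion in Section 4. Apart from basic It\^o calculus, the only result we quote is the solvability of finite-dimensional monotone equations.

\section{Notations and Preliminaries}

Let $H$ be a separable Hilbert space with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Let $(e_k)_{k\ge1}$ be an orthonormal basis with $Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. For $s\ge0$ put
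$$\Lambda=A^{1/2},\qquad H^s=D(\Lambda^s),\qquad|v|_s=|\Lambda^sv|.$$
We fix $s_0\ge1$ and write $\|v\|=|v|_{s_0}$. Let $K$ be another separable Hilbert space. For $B\in L_2(K,H)$, the symbols $|B|$, $|B|_s$ and $\|B\|$ denote the Hilbert--Schmidt norms of $B$, $\Lambda^sB$ and $\Lambda^{s_0}B$.

Let $P_k$ be the orthogonal projection onto $H_k=\mathrm{span}\{e_1,\dots,e_k\}$, let $P_0=0$, and put $Q_k=I-P_k$. For $k\ge1$ and $r,s\ge0$ we have, for vectors and for operators,
$$|P_kv|_{s+r}\le\lambda_k^{r/2}|v|_s,\qquad|Q_kv|_s\le\lambda_k^{-r/2}|v|_{s+r}.\eqno(2.1)$$

We fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions, with a cylindrical Wiener process $W$ on $K$. We write \emph{ucp} for uniform convergence on bounded time intervals in probability. The continuous adapted processes with values in a separable Banach space are complete for this convergence. As usual, $\inf\emptyset=\infty$.

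\head{Lemma 2.1} Let $x_n$ be continuous adapted $H^{s_0}$-valued processes, let $R>0$, and put $\sigma_n=\inf\{t\ge0:\|x_n(t)\|\ge R+1\}$. Suppose that for every $T>0$
$$D_{nm}:=\sup_{t\le T\wedge\sigma_n\wedge\sigma_m}\|x_n(t)-x_m(t)\|\to0\quad\text{in probability as }n,m\to\infty.$$
Then there is a continuous adapted process $x$ such that, with $\tau=\inf\{t\ge0:\|x(t)\|\ge R\}$,
$$x_n(\cdot\wedge\tau)\to x\ \text{ ucp},\qquad P(\sigma_n<T\wedge\tau)\to0\ \text{ for every }T>0.$$

\pf Put $M_n(t)=(R+1)\wedge\sup_{r\le t}\|x_n(r)\|$. Then
$$|M_n-M_m|\le D_{nm}\quad\text{on all of }[0,T].$$
Up to time $\sigma_n\wedge\sigma_m$ this is the triangle inequality. From that time on, both nondecreasing functions lie in $[R+1-D_{nm},R+1]$. Hence $M_n$ converges ucp to a continuous adapted process $M$. Define the stopping time $\tau=\inf\{t\ge0:M(t)\ge R\}$.

If $\sigma_n<T\wedge\tau$, then $M_n(\sigma_n)-M(\sigma_n)>1$. Therefore $P(\sigma_n<T\wedge\tau)\to0$. By the hypothesis, $x_n(\cdot\wedge\tau)$ is then ucp Cauchy; let $x$ be its limit. For $t\le\tau$ we have $M(t)=(R+1)\wedge\sup_{r\le t}\|x(r)\|$, so $\tau$ is the first time at which $\|x\|\ge R$. $\hfill\Box$

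\medskip
We shall use the following finite-dimensional case of the Krylov--Rozovskii theorem [PR07, Theorem 4.2.4].

\head{Lemma 2.2} Let $b:H_n\to H_n$ be bounded and continuous, with $\langle u-v,b(u)-b(v)\rangle\le L|u-v|^2$ for some constant $L$. Let $B:H_n\to L_2(K,H_n)$ be bounded and Lipschitz. Then for every initial value in $L^2(\Omega,\mathcal F_0;H_n)$ the equation $dx=b(x)\,dt+B(x)\,dW$ has a unique continuous adapted solution on $[0,\infty)$.

\section{Local existence and uniqueness}

We now treat the equation
$$d\theta+F(\theta)\,dt=G(\theta)\,dW,\qquad\theta(0)=\theta_0,\qquad\text{where }F=f+A^\alpha.\eqno(3.1)$$
The maps $f:H^{s_0}\to H$ and $G:H\to L_2(K,H)$ are measurable, and $\langle f(\cdot),\varphi\rangle$ is continuous on $H^{s_0}$ for each $\varphi\in\bigcap_lH^l$. The conditions below are those of [RZZ14]. In each of them $\rho$ is a locally bounded function and $\varepsilon_0\in(0,1)$; both may depend on the condition and on $s$.

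\medskip
\noindent(b.1) (Coercivity) For $s\in[s_0,s_0+1]$ and $v\in H^{2s}$,
$$-\langle f(v),\Lambda^{2s}v\rangle\le\rho(\|v\|)\|v\|^2+\varepsilon_0|v|_{s+\alpha}^2.$$
(b.2) (Growth) For $s\in\{s_0-1,s_0\}$ and $v\in H^{s_0+1+\alpha}$,
$$|f(v)|_s\le\rho(\|v\|)|v|_{s+1+\alpha}.$$
(b.3) (Local monotonicity) For $u,v\in H^{s_0}$,
$$-\langle u-v,f(u)-f(v)\rangle\le(\rho(\|u\|)+\rho(\|v\|))|u-v|^2+\varepsilon_0|u-v|_\alpha^2.$$
(G.1) For $s\in[s_0,s_0+1]$ and $v\in H^s$, \ $|G(v)|_s\le\rho(\|v\|)(1+|v|_s)$.

\medskip
\noindent(G.2) For $u,v\in H^{s_0}$, \ $|G(u)-G(v)|\le(\rho(\|u\|)+\rho(\|v\|))|u-v|$.

\head{Definition 3.1} (i) A \emph{local strong solution} $(\theta,\tau)$ consists of a stopping time $\tau$ and a predictable $H^{s_0}$-valued process $\theta$ with the following properties. The paths of $\theta(\cdot\wedge\tau)$ are a.s.\ continuous in $H^{s_0}$, and for all $t\ge0$ and $\varphi\in\bigcap_lH^l$ we have $E\int_0^{t\wedge\tau}|\theta|_{s_0+\alpha}^2dr<\infty$ and
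$$\langle\theta(t\wedge\tau),\varphi\rangle+\int_0^{t\wedge\tau}\langle F(\theta),\varphi\rangle\,dr=\langle\theta_0,\varphi\rangle+\Big\langle\int_0^{t\wedge\tau}G(\theta)\,dW,\varphi\Big\rangle\quad\text{a.s.}$$

(ii) \emph{Local pathwise uniqueness} means that any two local strong solutions $(\theta^1,\tau^1)$ and $(\theta^2,\tau^2)$ with the same initial value agree a.s.\ on $[0,\tau^1\wedge\tau^2]$.

(iii) A \emph{maximal strong solution} is a sequence $(\theta^R,\tau_R)_{R\in\mathbb N}$ of local strong solutions such that, almost surely, $\tau_R$ increases to a limit $\zeta>0$, and $\sup_{t\le\tau_R}\|\theta^R(t)\|\ge R$ on $\{\zeta<\infty\}$.

\head{Remark} The integrability condition in (i) is written in [RZZ14] as $\theta(\cdot\wedge\tau)\in L^2(\Omega;L^2_{loc}([0,\infty);H^{s_0+\alpha}))$. It has to be understood as a condition on $[0,\tau]$, as above; see Remark 3.4.

Under local pathwise uniqueness the $\theta^R$ define a single process $\theta$ on $[0,\zeta)$. Moreover, $\zeta$ is the same for all maximal solutions: if $\zeta<\infty$, then $\theta$ is unbounded on $[0,\zeta)$, so no local solution extends to time $\zeta$.

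\head{Theorem 3.2} Suppose that (b.1)--(b.3), (G.1) and (G.2) hold, and let $\theta_0$ be $\mathcal F_0$-measurable with $E\|\theta_0\|^2<\infty$. Then (3.1) has a maximal strong solution, and local pathwise uniqueness holds.

\pf Let $R\in\mathbb N$ and $T>0$. Constants $C$ may depend on $R$, $T$ and the data of the problem, and constants $C_k$ also on $k$. They depend on nothing else. If $dY=a\,dt+dN$ with a local martingale $N$, we call $a$ the \emph{drift} of $Y$. Whenever we take expectations, the stochastic integrand is bounded up to the stopping time considered, so the martingale term has mean zero.

\step{1}{The hypotheses on a ball} There is $\nu>0$ such that, for $u,v\in H^{s_0+\alpha}$ with $\|u\|,\|v\|\le R+2$,
\begin{gather*}
|F(v)|\le C|v|_{s_0+\alpha},\qquad\|G(v)\|\le C,\tag{3.2}\\
-2\langle u-v,F(u)-F(v)\rangle+|G(u)-G(v)|^2\le C|u-v|^2,\tag{3.3}
\end{gather*}
and, if in addition $v\in\bigcup_nH_n$ and $s\in\{s_0,s_0+\alpha\}$,
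$$-2\langle\Lambda^{2s}v,F(v)\rangle+|G(v)|_s^2\le C(1+|v|_s^2)-2\nu|v|_{s+\alpha}^2.\eqno(3.4)$$
Indeed, (3.3) follows from (b.3) and (G.2), and (3.4) from (b.1) and (G.1). The bound on $G$ is (G.1). Condition (b.2) with $s=s_0-1\ge0$ gives $|f(P_nv)|\le C|v|_{s_0+\alpha}$, and this passes to $f(v)$ because $\langle f(P_nv),e_j\rangle\to\langle f(v),e_j\rangle$ for every $j$. Finally, $|A^\alpha v|\le C|v|_{s_0+\alpha}$ since $\alpha\le s_0$.

By (3.2), a process with the regularity required in Definition 3.1(i) has $F(\theta)\in L^2(0,T\wedge\tau;H)$ a.s. For such a process, the equation tested against all $e_j$, the equation tested against all $\varphi\in\bigcap_lH^l$, and the equation in $H$ are therefore equivalent.

\step{2}{Local pathwise uniqueness} Let $w=\theta^1-\theta^2$ be the difference of two local solutions with the same initial value. Let $\sigma$ be the minimum of $\tau^1\wedge\tau^2$ and the first time at which $\|\theta^1\|\vee\|\theta^2\|\ge R$. By It\^o's formula in $H$ and (3.3), the drift of $e^{-Ct}|w|^2$ is nonpositive before $\sigma$. Hence $E|w(t\wedge\sigma)|^2=0$ for every $t$. Now use the continuity of the paths and let $R\to\infty$.

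\step{3}{Three estimates for the Galerkin approximations} Choose a Lipschitz function $\chi:H^{s_0}\to[0,1]$ with $\chi(v)=1$ for $\|v\|\le R+1$ and $\chi(v)=0$ for $\|v\|\ge R+2$. Let $\theta_n$ be the $H_n$-valued solution of
$$d\theta_n+\chi(\theta_n)P_nF(\theta_n)\,dt=\chi(\theta_n)P_nG(\theta_n)\,dW,\qquad\theta_n(0)=P_n\theta_0.\eqno(3.5)$$
Lemma 2.2 applies, since the coefficients are continuous with compact support in $H_n$. Its two Lipschitz conditions follow from (3.3) and (G.2) on writing, for $\|u\|\le\|v\|$,
$$\chi(u)F(u)-\chi(v)F(v)=\chi(v)(F(u)-F(v))+(\chi(u)-\chi(v))F(u),$$
and likewise for $G$. Put $\sigma_n=\inf\{t\ge0:\|\theta_n(t)\|\ge R+1\}$. Before $\sigma_n$ the cutoff equals $1$ and Step 1 applies. Let $\sigma\le T\wedge\sigma_n$ be any stopping time.

\smallskip
\emph{High modes.} Let $k\ge0$. Since $Q_k=I-P_k$, the drift of $\|Q_k\theta_n\|^2$ is at most
$$-2\langle\Lambda^{2s_0}\theta_n,F(\theta_n)\rangle+\|G(\theta_n)\|^2+2\langle\Lambda^{2s_0}P_k\theta_n,F(\theta_n)\rangle.$$
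By (3.4) the first two terms together are at most $C-2\nu|\theta_n|_{s_0+\alpha}^2$. By (2.1) and (3.2) the last is at most $C_k|\theta_n|_{s_0+\alpha}$. Young's inequality bounds the sum by $C_k-\nu|\theta_n|_{s_0+\alpha}^2$. Thus
$$E\|Q_k\theta_n(\sigma)\|^2+\nu E\int_0^\sigma|\theta_n|_{s_0+\alpha}^2dt\le E\|Q_k\theta_0\|^2+C_kE\sigma.\eqno(3.6)$$
In particular, taking $k=0$,
$$E\int_0^{T\wedge\sigma_n}|\theta_n|_{s_0+\alpha}^2dt\le C.\eqno(3.7)$$

\emph{Smoothing.} By (3.4) with $s=s_0+\alpha$, the drift of $t|\theta_n(t)|_{s_0+\alpha}^2$ is at most $C(1+|\theta_n|_{s_0+\alpha}^2)$. This process starts at $0$, so (3.7) gives
$$E\big[\sigma|\theta_n(\sigma)|_{s_0+\alpha}^2\big]\le C.\eqno(3.8)$$

\emph{Differences in $H$.} Let $m>n$ and $w=\theta_m-\theta_n$, and suppose also that $\sigma\le\sigma_m$. Since $w\in H_m$ and $Q_nw=Q_n\theta_m$, the drift of $|w|^2$ equals
\begin{align*}
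&-2\langle w,F(\theta_m)-F(\theta_n)\rangle+|P_n(G(\theta_m)-G(\theta_n))|^2\\
&\qquad-2\langle Q_n\theta_m,F(\theta_n)\rangle+|Q_nP_mG(\theta_m)|^2.
\end{align*}
The first line is at most $C|w|^2$ by (3.3). The second is at most $C\lambda_n^{-s_0/2}(1+|\theta_n|_{s_0+\alpha})$ by (2.1) and (3.2). Also $|w(0)|^2\le\lambda_n^{-s_0}\|\theta_0\|^2$. Applying It\^o's formula to $e^{-Ct}|w|^2$ and using (3.7), we get
$$E|w(\sigma)|^2\le C\lambda_n^{-s_0/2}.\eqno(3.9)$$

\step{4}{The Cauchy property in $H^{s_0}$} Let $m>n$, $w=\theta_m-\theta_n$ and $\sigma\le T\wedge\sigma_n\wedge\sigma_m$ be as above. For $l\ge k\ge1$, $\delta>0$ and $j\in\{n,m\}$,
$$\|Q_l\theta_j(\sigma)\|^2\le\|Q_k\theta_j(\sigma\wedge\delta)\|^2+\delta^{-1}\lambda_l^{-\alpha}\,\sigma|\theta_j(\sigma)|_{s_0+\alpha}^2.\eqno(3.10)$$
Indeed, the first term on the right suffices if $\sigma\le\delta$, and by (2.1) the second suffices if $\sigma>\delta$. Moreover,
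$$\|w\|^2\le\lambda_l^{s_0}|w|^2+2\|Q_l\theta_n\|^2+2\|Q_l\theta_m\|^2.$$
Combining these with (3.6) at time $\sigma\wedge\delta$, (3.8) and (3.9) yields
$$E\|w(\sigma)\|^2\le4E\|Q_k\theta_0\|^2+C_k\delta+C\delta^{-1}\lambda_l^{-\alpha}+C\lambda_l^{s_0}\lambda_n^{-s_0/2}.$$
The four terms are made small by choosing, in this order, $k$ large, $\delta$ small, $l$ large and $n$ large. So $E\|w(\sigma)\|^2\to0$ as $n\to\infty$, uniformly in $m>n$ and in $\sigma$. Given $\eta>0$, take $\sigma=T\wedge\sigma_n\wedge\sigma_m\wedge\inf\{t\geq0:\|w(t)\|\ge\eta\}$. Then
$$P\Big(\sup_{t\le T\wedge\sigma_n\wedge\sigma_m}\|w(t)\|\ge\eta\Big)\le\eta^{-2}E\|w(\sigma)\|^2\to0.$$

\step{5}{Existence of local strong solutions} By Step 4 and Lemma 2.1 there is a continuous adapted $H^{s_0}$-valued process $\theta^R$ such that
$$\theta_n(\cdot\wedge\tau_R)\to\theta^R\ \text{ ucp in }H^{s_0},\qquad\tau_R=\inf\{t\ge0:\|\theta^R(t)\|\ge R\},\eqno(3.11)$$
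and $P(\sigma_n<T\wedge\tau_R)\to0$. Fix $T$ and pass to a subsequence along which, almost surely, the convergence is uniform on $[0,T]$ and $\sigma_n\ge T\wedge\tau_R$ for all large $n$. Fatou's lemma and (3.7) give
$$E\int_0^{T\wedge\tau_R}|\theta^R|_{s_0+\alpha}^2dt\le C.$$

For fixed $j$, the maps
$$v\mapsto\chi(v)\big(\langle f(v),e_j\rangle+\lambda_j^\alpha\langle v,e_j\rangle\big)\in\mathbb R,\qquad v\mapsto\chi(v)G(v)^*e_j\in K$$
are continuous on $H^{s_0}$. Their values along $\theta_n$ therefore converge a.s.\ to their values along $\theta^R$, uniformly on $[0,T\wedge\tau_R]$. Hence every term of (3.5), stopped at $\tau_R$ and tested against $e_j$, converges in probability. Since $\chi(\theta^R)=1$ before $\tau_R$, the limit is (3.1) tested against $e_j$. By the end of Step 1, $(\theta^R,\tau_R)$ is a local strong solution.

\step{6}{Maximality} By Step 2, $\theta^R=\theta^{R+1}$ on $[0,\tau_R\wedge\tau_{R+1}]$, so (3.11) gives $\tau_R\le\tau_{R+1}$. By continuity, $\tau_R>0$ whenever $R>\|\theta_0\|$, so $\zeta=\lim_R\tau_R>0$. On $\{\zeta<\infty\}$ every $\tau_R$ is finite, and hence $\|\theta^R(\tau_R)\|\ge R$. $\hfill\Box$

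\head{Remark 3.3} The proof uses (b.1) and (G.1) only for $s=s_0$ and $s=s_0+\alpha$, and (b.2) only for $s=s_0-1$. The moment condition on $\theta_0$ can also be dropped. For given $R$, apply Steps 3--5 to $1_{\{\|\theta_0\|<R\}}\theta_0$, and set $\tau_R=0$ and $\theta^R=\theta_0$ on $\{\|\theta_0\|\ge R\}$.

\head{Remark 3.4} If the integrability in Definition 3.1(i) were required of the frozen path after $\tau$ as well, local solutions would not exist in general. Let $G=0$ and $f(v)=-(v_1^5+\lambda_1^\alpha v_1)e_1$, where $v_1=\langle v,e_1\rangle$; all the hypotheses hold. Take
$$\theta_0=Xe_1+\lambda_J^{-s_0/2}e_J,\qquad X=\lambda_J^{\alpha/4},$$
with an $\mathcal F_0$-measurable index $J\ge2$ such that $EX^2<\infty=EX^4$. The first coordinate solves $\dot x=x^5$, so every local solution has $\tau<1/(4X^4)$. The $J$-th coordinate then gives $|\theta(t\wedge\tau)|_{s_0+\alpha}^2\ge e^{-1/2}X^4$ for all $t$, and this has infinite expectation.

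\section{Non-explosion for linear multiplicative noise}

Now let $W$ be a real Brownian motion and $\beta\in\mathbb R$. The noise coefficient in
$$d\theta+(f(\theta)+A^\alpha\theta)\,dt=\beta\theta\,dW,\qquad\theta(0)=\theta_0\eqno(4.1)$$
satisfies (G.1) and (G.2). We strengthen the coercivity condition as follows.

\medskip
\noindent(b.1$'$) Condition (b.1) holds, and for $s=s_0$ the function $\rho=\rho_1$ is continuous, strictly increasing and tends to infinity.

\medskip
\noindent The condition of the same name in [RZZ14] contains a scaling parameter $a>0$. It implies ours on taking $a=1$.

\head{Theorem 4.1} Suppose that (b.1$'$), (b.2) and (b.3) hold. Let $R\ge1$ and $\beta^2>\max\{4\rho_1(0),0\}$, and put $\kappa(R,\beta^2)=\rho_1^{-1}(\beta^2/4)^2/R$. If $\|\theta_0\|^2\le\kappa(R,\beta^2)$ a.s., then the maximal solution of (4.1) satisfies
$$P\Big(\zeta=\infty\ \text{ and }\ \lim_{t\to\infty}\|\theta(t)\|=0\Big)\ge1-R^{-1/4}.$$
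Moreover, $\kappa(R,\beta^2)\to\infty$ as $\beta^2\to\infty$. Hence, for each deterministic initial value, the probability of global existence tends to $1$ as $|\beta|\to\infty$.

\medskip
In [RZZ14] the bound is $1-R^{-1/4}$ for global existence and $1-R^{-1/8}$ for decay.

\pf Put $r=\rho_1^{-1}(\beta^2/4)>0$ and $Z(t)=\exp(2\beta W_t-\beta^2t/2)$, so that
$$dZ=\tfrac32\beta^2Z\,dt+2\beta Z\,dW.$$
Fix an integer $N>r$, and let $\theta_n$ be the approximations (3.5) with $N$ in place of $R$. Let $\gamma_n=\inf\{t\ge0:\|\theta_n(t)\|\ge r\}$. Before $\gamma_n$, It\^o's formula and (b.1$'$) give
$$d\|\theta_n\|^2=a\,dt+2\beta\|\theta_n\|^2dW,\qquad a\le(2\rho_1(r)+\beta^2)\|\theta_n\|^2=\tfrac32\beta^2\|\theta_n\|^2.$$
Thus $d(\|\theta_n\|^2/Z)=Z^{-1}(a-\frac32\beta^2\|\theta_n\|^2)\,dt\le0$, and
$$\|\theta_n(t)\|^2\le\|\theta_0\|^2Z(t)\qquad\text{for }t\le\gamma_n.\eqno(4.2)$$

On the event $\Omega_R=\{Z(t)<R\text{ for all }t\}$ the right side of (4.2) is less than $r^2$, so $\gamma_n=\infty$ there. By (3.11), on $\Omega_R$ we have $\|\theta^N(t)\|^2\le\|\theta_0\|^2Z(t)<N^2$ for $t\le\tau_N$. This forces $\tau_N=\infty$, and so $\zeta=\infty$. Since $Z(t)\to0$ a.s., we also have $\|\theta(t)\|\to0$ on $\Omega_R$.

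Finally, $Z^{1/4}=\exp(\beta W_t/2-\beta^2t/8)$ is a positive martingale starting at $1$. The maximal inequality gives $P(\Omega_R)\ge1-R^{-1/4}$. The remaining assertions hold because $\rho_1^{-1}(y)\to\infty$ as $y\to\infty$ and $R$ is arbitrary. $\hfill\Box$

\end{document}
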